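# An elementary proof of $\ell^p$ decoupling for quadratic surfaces of low codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the decoupling theorem of Guo and Zorin-Kranich, in all its cases and including the endpoint exponent. The multilinear Kakeya and Brascamp–Lieb inequalities are replaced by one incidence inequality, proved by Hölder's inequality and a change of variables. For elliptic and hyperbolic paraboloids of every dimension, the proof needs no broad–narrow analysis and no induction on dimension. In codimensions two and three, the only narrow sets are slabs in finitely many fixed directions.

## 1. Introduction

Let $P=(P_1,\dots,P_n)$ be real quadratic forms on $\mathbb R^d$. For dyadic $\delta\le1$, let $\mathcal P(\delta)$ be the set of closed dyadic cubes of side $\delta$ in $[0,1]^d$. Write $X=(x,y)\in\mathbb R^d\times\mathbb R^n$, and for a cube $\theta$ and a ball $B=B(c_B,r_B)$ put
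$$
\mathcal E_\theta g(X)=\int_\theta g(t)e^{2\pi i(x\cdot t+y\cdot P(t))}\,dt,\qquad w_{B,E}(X)=\Big(1+\frac{|X-c_B|}{r_B}\Big)^{-E}.
$$

**Theorem 1** (Guo–Zorin-Kranich [GZ]). *Let $n=1$ and $d\ge1$, or $n=2$ and $2\le d\le4$, or $n=d=3$. Assume:*

**(A)** *For all linearly independent $v_1,\dots,v_{d-n}\in\mathbb R^d$, the polynomial $\det[\nabla P_1(t),\dots,\nabla P_n(t),v_1,\dots,v_{d-n}]$ is not identically zero.*

**(B)** *For every linear hyperplane $H\subset\mathbb R^d$ there is $\lambda\in\mathbb R^n$ with $\operatorname{rank}\big((\lambda\cdot P)|_H\big)\ge d-2$.*

*Let $2\le p\le 2+4n/d$ and $\epsilon,E>0$. Then for every locally integrable $g$, every dyadic $\delta$, and every ball $B\subset\mathbb R^{d+n}$ of radius $\delta^{-2}$,*
$$
\|\mathcal E_{[0,1]^d}g\|_{L^p(w_{B,E})}\lesssim_{\epsilon,E}\delta^{-d(\frac12-\frac1p)-\epsilon}\Big(\sum_{\theta\in\mathcal P(\delta)}\|\mathcal E_\theta g\|_{L^p(w_{B,E})}^p\Big)^{1/p}.
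$$

### Previous proofs

Bourgain and Demeter proved the cases $n=1$ [BD1, BD2] and $d=n=2$ [BD3]. The case $(d,n)=(3,2)$ is due to Demeter, Guo and Shi [DGS], and $d=n=3$ to Oh [O1]. Guo and Zorin-Kranich unified these and added $(4,2)$. Guo, Oh, Zhang and Zorin-Kranich [GOZZ] later found the sharp exponents for all tuples of quadratic forms. Both [GZ] and [GOZZ] rely on Brascamp–Lieb theory, Kakeya–Brascamp–Lieb inequalities, and a Bourgain–Guth argument with decoupling near algebraic varieties.

Simpler proofs are known in low dimensions. For the parabola see [L, GLYZ], and [Du] for sharper bounds. For paraboloids in $\mathbb R^3$ see Oh [O2] and Demeter–Wu [DW]. Oh derives the case $n=1$ in $\mathbb R^{2k-1}$ from the restriction conjecture in $\mathbb R^k$, which is an elementary input when $k=2$.

### What is new

The statement is not new. The contribution is a proof of all of Theorem 1 from textbook facts: Hölder, Plancherel, Riesz–Thorin and the implicit function theorem. No decoupling, restriction or Kakeya estimate is quoted.

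| Ingredient of [GZ] | Replacement here |
|---|---|
| Finiteness and continuity of Brascamp–Lieb constants; Kakeya–Brascamp–Lieb inequality | Lemma 3 |
| Multilinear reduction with a growing number of factors | Nothing if $n=1$; the pointwise bound (6.1) if $n\ge2$ |
| Decoupling near hyperplanes, by induction on scales | Nothing if $n=1$; one use of the case $n=1$ if $n\ge2$ |
| Decoupling near curved graphs and singular varieties | Not needed |

The main observation is that for $\ell^p$ decoupling, the Bourgain–Demeter iteration needs only an elementary Kakeya-type bound. When $n=1$, that bound has exactly the exponents of Drury's $L^{(d+2)/2}\to L^{d+2}$ estimate for the X-ray transform in $\mathbb R^{d+1}$ [Dr], which is linear and requires no transversality. To my knowledge, even the resulting proof for $n=1$ (Sections 2–4) is new. I make no claim about $\ell^2$ decoupling or the general formula of [GOZZ].

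Several ideas are borrowed. The iteration in Section 4 is that of Bourgain and Demeter, in essentially the form used in [GZ]. Lemma 3 counts two-step paths, in the spirit of Wolff's hairbrush [W] and Christ's method of refinements [C]; related linear estimates for $n=2$ appear in [DMV]. Inequality (3.3) is an easy variant of the reversed Hardy–Littlewood–Sobolev inequality [DZ]. Inequality (6.1) is a simple form of the Bourgain–Guth dichotomy [BG]. Hypothesis (B) enters Lemma 7 as it does in [BD2, GZ].

## 2. Set-up

Implicit constants may depend on $P$ and $p$. The *spectrum* of a function is the support of its Fourier transform. An $L^p$ function with compact spectrum is smooth and bounded. Write
$$
q=p/2=1+2a,\qquad\text{so that}\qquad 0\le a\le n/d\le1,\qquad pd\big(\tfrac12-\tfrac1p\big)=2ad .
$$
Let $Q_j$ be the Hessian of $P_j$, so that $\nabla P_j(t)=Q_jt$, and put $Q(y)=\sum_jy_jQ_j$. Then
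$$
\ker Q_1\cap\dots\cap\ker Q_n=\{0\}.\tag{2.1}
$$
Indeed, a common null vector $v\neq0$ is orthogonal to every $Q_jt$, and choosing $v_1,\dots,v_{d-n}\perp v$ would contradict (A).

For a cube $\theta$ of side $\delta$, let
$$
\Omega_\theta=\{(t,P(t)+\eta):t\in\theta,\ |\eta|\le\delta^2\}.
$$
Consider functions $f_\theta\in L^p(\mathbb R^{d+n})$, $\theta\in\mathcal P(\delta)$, with spectra in $\Omega_\theta$. For a larger dyadic cube $\tau$, put $f_\tau=\sum_{\theta\subset\tau}f_\theta$; its spectrum lies in $\Omega_\tau$. Put $f=f_{[0,1]^d}$ and
$$
N(\rho)=\rho^{-2ad}\sum_{\tau\in\mathcal P(\rho)}\|f_\tau\|_p^p\qquad(\delta\le\rho\le1,\ \rho\text{ dyadic}).
$$
Let $D(\delta)$ be the best constant in $\|f\|_p^p\le D(\delta)N(\delta)$. Hölder's inequality gives $D(\delta)\le\delta^{-dp}$, so
$$
\sigma=\inf\{s\ge0:\ D(\delta)\lesssim_s\delta^{-s}\text{ for all dyadic }\delta\}
$$
is finite. **We shall prove that $\sigma=0$.** For $p=2$ this is Plancherel's theorem, so from Section 3 on we assume $a>0$.

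The affine map $(t,\zeta)\mapsto(b+st,\ P(b)+sP'(b)t+s^2\zeta)$ takes $\Omega_\theta$ onto $\Omega_{b+s\theta}$. Decoupling constants are unchanged by invertible affine maps of frequency space. Rescaling each $\tau\in\mathcal P(\rho)$ therefore gives
$$
N(\rho)\le D(\delta/\rho)\,N(\delta).\tag{2.2}
$$

**Lemma 2.** *Suppose $\sigma=0$, and let $A\ge1$. Let $c_j\in\mathbb R^d$ satisfy $|c_j|\le A$, with at most $A$ of them in any $\delta$-ball. If $f_j\in L^p$ has spectrum in $\{(t,P(t)+\eta):|t-c_j|\le A\delta,\ |\eta|\le A\delta^2\}$, then*
$$
\Big\|\sum_jf_j\Big\|_p^p\lesssim_{A,\epsilon}\delta^{-2ad-\epsilon}\sum_j\|f_j\|_p^p .
$$

*Proof.* We may assume $\delta\le1/2$ and, after increasing $A$, that $c_j\in\delta\mathbb Z^d$. Fix a power of two $L\ge4A$. Splitting into $O_A(1)$ families, we may assume that the $c_j$ are distinct and congruent modulo $L\delta\mathbb Z^d$. The cubes $\theta_j$ with centre $c_j$ and side $L\delta$ are then distinct cells in the subdivision of one cube of side $L$, and $f_j$ has spectrum in $\Omega_{\theta_j}$. Rescale that cube to $[0,1]^d$. ∎

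Fix an even Schwartz function $\chi\ge0$, not identically zero, with spectrum in the unit ball. For $s>0$, the function $W_s=(1+|\cdot|)^{-s}*\chi$ is even, is comparable to $(1+|X|)^{-s}$, and has spectrum in the unit ball.

**Theorem 1 follows from $\sigma=0$.** We may assume its right side is finite. The functions $\mathcal E_\theta g(X)\,W_{E/p}(\delta^2(X-c_B))$ then lie in $L^p$ and have spectra within $\delta^2$ of the graph of $P$ over $\theta$. Apply Lemma 2 to them.

## 3. The incidence inequality

For $0<\rho\le1$, write $A\lessapprox B$ for $A\lesssim(\log(2/\rho))^CB$, and put
$$
K(z)=(|z|+\rho)^{d-n},\qquad z\in\mathbb R^n.
$$
Call a compact set $U\subset\mathbb R^d$ **good** if, for all $x\in\mathbb R^d$ and $0<\rho\le1$,
$$
\int_U\int_{|z|\le2}\mathbf 1_{\{|Q(z)h-x|\le\rho\}}\,K(z)\,dz\,dh\lesssim_U\rho^d\log(2/\rho).\tag{3.1}
$$
If $U$ is good, so is $-U$.

**If $n=1$, every compact set is good.** Indeed, $Q_1$ is invertible by (2.1). For fixed $z$, the set of $h\in U$ with $|zQ_1h-x|\le\rho$ thus has measure $\lesssim\rho^d(|z|+\rho)^{-d}$. So the left side of (3.1) is $\lesssim\rho^d\int_{-2}^2(|z|+\rho)^{-1}dz$.

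Let $Y$ be the unit ball of $\mathbb R^n$, and let $\Sigma=\mathbb R^d\times Y$.

**Lemma 3.** *Let $\alpha_1,\alpha_2\subset[0,1]^d$ be cubes such that $U=\alpha_2-\alpha_1$ is good. Let $g_i:\alpha_i\times\mathbb R^d\to[0,\infty)$ be bounded and integrable, with $g_i(t,u)\lesssim g_i(t,u')$ whenever $|u-u'|\le\rho$. Put*
$$
G_i(x,y)=\int_{\alpha_i}g_i(t,x+Q(y)t)\,dt .
$$
*Then, with a constant depending on $U$,*
$$
\int_\Sigma G_1^aG_2^{1+a}\lessapprox\|g_1\|_1^a\,\|g_2\|_{1+a}^{1+a}\le\|g_1\|_1^a\,\|g_2\|_1^{1/2}\,\|g_2\|_q^{q/2}.\tag{3.2}
$$

*Proof.* The second inequality is Cauchy–Schwarz, since $1+a=(1+q)/2$. For the first, put $F=G_1^aG_2^{1+a}$ and $I=\int_\Sigma F$. Each $G_i$ is bounded and integrable on $\Sigma$, so $I<\infty$.

*Step 1: an inequality on $Y$.* For bounded $\varphi,\psi\ge0$ on $Y$, we claim that
$$
\Big(\int_Y(\varphi\psi)^{\frac a{1+a}}\Big)^{\frac{1+a}a}\lessapprox\iint_{Y^2}\varphi(y)\psi(y')K(y-y')\,dy\,dy'.\tag{3.3}
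$$
Let $b=2a/(1+a)$, and normalize $\int\varphi^b=\int\psi^b=1$. The left side is then at most $1$, by Cauchy–Schwarz. Put $\Phi=\varphi(y)\psi(y')$ and $r=|y-y'|+\rho$. Since $b=a+(1-a)b/2$, Hölder's inequality gives
$$
1=\iint\Phi^b\le\Big(\iint\Phi\,r^{n/a-n}\Big)^a\Big(\iint\Phi^{b/2}r^{-n}\Big)^{1-a}.
$$
The last integral is $\lesssim\log(2/\rho)$, because $\Phi^{b/2}\le\varphi(y)^b+\psi(y')^b$. Also $r^{n/a-n}\lesssim r^{d-n}$, because $r\le3$ and $n/a\ge d$. This proves (3.3).

*Step 2: duality.* We have $F=(G_1F)^{a/(1+a)}G_2$. Expanding this last factor $G_2$,
$$
I=\int_{\alpha_2\times\mathbb R^d}g_2(t',u')\int_Y(G_1F)^{\frac a{1+a}}\big(u'-Q(y)t',y\big)\,dy\,du'\,dt' .
$$
Apply Hölder's inequality in $(t',u')$, and then (3.3) to the inner integral. This gives $I\lessapprox\|g_2\|_{1+a}\,T^{a/(1+a)}$, where
$$
T=\int_{\alpha_2\times\mathbb R^d}\iint_{Y^2}G_1\big(u'-Q(y)t',y\big)\,F\big(u'-Q(y')t',y'\big)\,K(y-y')\,dy\,dy'\,du'\,dt'.
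$$

*Step 3: a change of variables.* Expand $G_1$ as an integral over $t\in\alpha_1$. Replace $t',y,u'$ by
$$
h=t'-t,\qquad z=y-y',\qquad u=u'-Q(y)h .
$$
The Jacobian is $1$, so
$$
T\le\int_{\alpha_1\times\mathbb R^d}g_1(t,u)\int_Y\Big[\int_U\int_{|z|\le2}F\big(u-Q(y')t+Q(z)h,\ y'\big)K(z)\,dz\,dh\Big]dy'\,du\,dt .
$$
The hypothesis on the $g_i$ implies $F(x,y')\lesssim\rho^{-d}\int_{|x'-x|\le\rho}F(x',y')\,dx'$. By Fubini and (3.1), the bracket is therefore $\lessapprox\int_{\mathbb R^d}F(x',y')\,dx'$. Hence $T\lessapprox\|g_1\|_1I$, and
$$
I\lessapprox\|g_2\|_{1+a}\big(\|g_1\|_1I\big)^{\frac a{1+a}}.
$$
Rearranging proves (3.2). ∎

## 4. The iteration, and the case $n=1$

Let $w$ be the multiple of $W_{d+n+1}$ with integral $1$, and let $w_R=R^{-d-n}w(\cdot/R)$. We use two standard facts. First,
$$
w_r*w_R\lesssim w_R\qquad(r\le R).\tag{4.1}
$$
For $|X|\le R$ this follows from $\|w_R\|_\infty\lesssim w_R(X)$. For $|X|>R$, one of the two factors in the convolution integral is evaluated at distance at least $|X|/2$ from the origin, and that factor is $\lesssim w_R(X)$.

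Second, if $L$ is an invertible matrix and $F\in L^p$ has spectrum in a translate of $L^{T}B(0,C)$, then
$$
|F|^2\lesssim_C|F|^2*\big(|\det L|\,w(L\,\cdot)^2\big).\tag{4.2}
$$
To see this, reproduce $F$ by convolution with a modulated Schwartz function adapted to $L$, and apply Cauchy–Schwarz.

Fix a dyadic $\kappa\ge\delta$ and cubes $\alpha_1,\alpha_2\in\mathcal P(\kappa)$, possibly equal, such that $\alpha_2-\alpha_1$ is good. In this section, constants may depend on these cubes. For dyadic $\rho\in[\delta,\kappa]$, define
$$
S_{i,\rho}=\sum_{\tau\in\mathcal P(\rho),\ \tau\subset\alpha_i}|f_\tau|^2*w_{1/\rho},\qquad M(\rho)=\int(S_{1,\rho}S_{2,\rho})^a\,(S_{1,\rho}+S_{2,\rho}).
$$
Cauchy–Schwarz and (4.2) with $L=\rho\,\mathrm{Id}$ give $|f_{\alpha_i}|^2\lesssim\rho^{-d}S_{i,\rho}$. The inequalities of Hölder and Young give $\int S_{i,\rho}^q\le N(\rho)$. Consequently,
$$
\int|f_{\alpha_1}f_{\alpha_2}|^q\lesssim\rho^{-dq}M(\rho),\qquad M(\rho)\lesssim N(\rho).\tag{4.3}
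$$

**Lemma 4.** *If $\rho\le\kappa$ and $\rho^2\ge\delta$, then $M(\rho)\lessapprox M(\rho^2)^{1/2}N(\rho)^{1/2}$.*

*Proof.* Put $R=\rho^{-2}$. We apply Lemma 3 on each ball of radius $R$.

*Locally constant majorants.* For $t\in\alpha_i$, let $\tau\subset\alpha_i$ be a cube of $\mathcal P(\rho)$ containing $t$, and let
$$
L_t(x,y)=\big(\rho(x+Q(y)t),\ \rho^2y\big).
$$
Its transpose is $L_t^T(\xi,\eta)=(\rho\xi,\ \rho P'(t)\xi+\rho^2\eta)$, so $\Omega_\tau\subset(t,P(t))+L_t^TB(0,C)$. Let $\phi_t$ be the multiple of $w(L_t\,\cdot)^2$ with integral $1$, and put
$$
\mu_t=|f_\tau|^2*w_{1/\rho}*\phi_t .
$$
Then $|f_\tau|^2*w_{1/\rho}\lesssim\mu_t$ by (4.2). Moreover, $\mu_t(X)\sim\mu_t(X')$ whenever $|L_t(X-X')|\le1$, because $\phi_t$ has this property.

Since $|X'|/R\lesssim|L_tX'|$, we have $w_R(X-X')\lesssim w_R(X)/w(L_tX')$. Integrating against $\phi_t(X')$ gives $\phi_t*w_R\lesssim w_R$. With Jensen's inequality and (4.1), this yields
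$$
\mu_t^s*w_R\lesssim|f_\tau|^{2s}*w_R\qquad(s=1,q).\tag{4.4}
$$

*One ball.* Fix $X_0\in\mathbb R^{d+n}$, and define
$$
g_i(t,u)=\rho^{-d}\mu_t\big(X_0+R(u,0)\big)\,w(u,0)\qquad(t\in\alpha_i,\ u\in\mathbb R^d).
$$
These functions satisfy the hypotheses of Lemma 3, since $L_t(Ru,0)=(u/\rho,0)$. For $X=(x,y)\in\Sigma$, the map $L_t$ sends $RX-R(x+Q(y)t,0)$ to $(0,y)$. Therefore
$$
g_i(t,x+Q(y)t)\sim\rho^{-d}\mu_t(X_0+RX)\,w(X)\qquad(X\in\Sigma).\tag{4.5}
$$
Integrating in $t$ shows that $S_{i,\rho}(X_0+RX)\lesssim G_i(X)$ for $|X|\le1$. Next raise (4.5) to the power $s$, integrate over $\alpha_i\times\Sigma$, and use (4.4):
$$
\|g_i\|_s^s\lesssim\rho^{-d(s-1)}\sum_{\tau\subset\alpha_i}|f_\tau|^{2s}*w_R(X_0)\qquad(s=1,q).
$$

For $s=q$ and $i=2$, call the right side $Z(X_0)$. Then $\int Z\le N(\rho)$.

For $s=1$, split $f_\tau$ into the functions $f_\gamma$ with $\gamma\in\mathcal P(\rho^2)$. The spectrum of $w_R$ lies in $B(0,\rho^2)$, so $(f_\gamma\overline{f_{\gamma'}})*w_R=0$ unless $\operatorname{dist}(\gamma,\gamma')\le\rho^2$. Using $2|f_\gamma f_{\gamma'}|\le|f_\gamma|^2+|f_{\gamma'}|^2$ on the remaining terms gives $\|g_i\|_1\lesssim S_{i,\rho^2}(X_0)$.

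Lemma 3 now gives
$$
\int_{|X|\le1}\big(S_{1,\rho}^aS_{2,\rho}^{1+a}\big)(X_0+RX)\,dX\lessapprox\big(S_{1,\rho^2}^{2a}\,S_{2,\rho^2}\big)(X_0)^{1/2}\,Z(X_0)^{1/2}.
$$

*All balls.* Since $a\le1$, we have $s_1^{2a}s_2=(s_1s_2)^as_1^as_2^{1-a}\le(s_1s_2)^a(s_1+s_2)$ for $s_1,s_2\ge0$. Integrating in $X_0$ and applying Cauchy–Schwarz, we obtain
$$
\int S_{1,\rho}^aS_{2,\rho}^{1+a}\lessapprox M(\rho^2)^{1/2}N(\rho)^{1/2}.
$$
Add the same estimate with the indices $1$ and $2$ exchanged. ∎

**Proposition 5.** *Suppose $\sigma>0$. There is $\sigma'\in(0,\sigma)$, independent of $\kappa,\alpha_1,\alpha_2$, such that for all dyadic $\delta\le\kappa$,*
$$
\int|f_{\alpha_1}f_{\alpha_2}|^q\lesssim\delta^{-\sigma'}N(\delta).
$$

*Proof.* Fix an integer $k$ with $k\sigma/2\ge dq+2$, and put $\sigma'=\sigma-2^{-k}>0$. Normalize $N(\delta)=1$. If $\delta>\kappa^{2^k}$, the claim follows from Hölder's inequality.

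Otherwise, let $\rho$ be the smallest dyadic number with $\rho^{2^k}\ge\delta$. Then $\rho\le\kappa$ and $\rho<2\delta^{2^{-k}}$. Put $\rho_j=\rho^{2^j}$ for $0\le j\le k$. By (2.2),
$$
N(\rho_j)\lesssim_\epsilon\delta^{-\sigma-\epsilon}\rho_j^{\sigma}.
$$
Apply Lemma 4 $k$ times, and then use $M(\rho_k)\lesssim N(\rho_k)$:
$$
M(\rho)\lesssim_\epsilon\delta^{-\epsilon}N(\rho_k)^{2^{-k}}\prod_{j=0}^{k-1}N(\rho_j)^{2^{-j-1}}\lesssim_\epsilon\delta^{-\sigma-2\epsilon}\rho^{k\sigma/2}.
$$
Here the exponents of the factors $N(\rho_j)$ sum to $1$, and each $j<k$ contributes $\rho^{\sigma/2}$. By (4.3) and the choice of $k$, we get $\int|f_{\alpha_1}f_{\alpha_2}|^q\lesssim_\epsilon\delta^{-\sigma-2\epsilon}\rho^2$. Take $2\epsilon=2^{-k}$. ∎

**Proof of Theorem 1 for $n=1$.** Every compact set is good, so we may take $\kappa=1$ and $\alpha_1=\alpha_2=[0,1]^d$. If $\sigma>0$, Proposition 5 gives $D(\delta)\lesssim\delta^{-\sigma'}$ with $0<\sigma'<\sigma$, a contradiction. Thus $\sigma=0$ for every nondegenerate quadratic form on $\mathbb R^d$ and every $2\le p\le2+4/d$. ∎

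## 5. Good sets in codimensions two and three

From now on $n\ge2$.

**Lemma 6.** *There are finitely many linear hyperplanes $H_1,\dots,H_m\subset\mathbb R^d$ such that every compact set disjoint from them is good.*

*Proof for $n=d=3$.* By (A), $J(h)=\det[Q_1h,Q_2h,Q_3h]$ is a nonzero cubic form. It is the determinant of the map $z\mapsto Q(z)h$, so the inner integral in (3.1) is $\lesssim\min(1,\rho^3/|J(h)|)$. If $\nabla J\ne0$ on the compact set $U$, then $|\{h\in U:|J(h)|\le s\}|\lesssim_Us$. Summing over dyadic $s$ gives (3.1).

It remains to cover the critical points of $J$ by finitely many planes. If $h,h'$ are independent critical points, then $J(h)=J(h')=0$ by Euler's identity, and
$$
J(sh+s'h')=s^3J(h)+s^2s'\,\nabla J(h)\cdot h'+ss'^2\,\nabla J(h')\cdot h+s'^3J(h')=0.
$$
A nonzero cubic form vanishes on at most three planes. So the critical points lie on one line or in at most three planes.

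*Proof for $n=2$.* First,
$$
\dim\ker Q(z)\le1\qquad(z\ne0).\tag{5.1}
$$
Otherwise we could choose independent $v_1,\dots,v_{d-2}$ whose span contains the range of $Q(z)$, contradicting (A).

Call a vector $v\neq0$, and the line it spans, *special* if $Q(z)v=0$ for some $z\ne0$. For such $v$, the space $\Lambda(v)=\operatorname{span}(Q_1v,Q_2v)$ is a line, by (2.1). If $v,v'$ are independent special vectors, the corresponding $z,z'$ are independent by (5.1). Since $v'\cdot Q(z)v=v'\cdot Q(z')v=0$, it follows that $v'\perp\Lambda(v)$.

We claim that there are only finitely many special lines. Suppose not, and let $V$ be a subspace of least dimension containing infinitely many. For each special $v\in V$, the other special lines in $V$ span $V$, so $\Lambda(v)\perp V$. Hence $Q_1V\subset V^\perp$, and (5.1) gives $\dim V-1\le d-\dim V$. As $d\le4$, this forces $\dim V=2$.

Choose a basis $e_1,e_2$ of $V$ such that $e_1$, $e_2$ and $e_1+e_2$ are special, say $Q(z)(e_1+e_2)=0$ with $z\neq0$. The vector $\nu=Q(z)e_1=-Q(z)e_2$ is nonzero by (5.1), so it spans both $\Lambda(e_1)$ and $\Lambda(e_2)$. Thus $V$ lies in the hyperplane $H=\nu^\perp$, and $Q(\lambda)V\perp H$ for all $\lambda$. Every form $(\lambda\cdot P)|_H$ then has rank at most $d-3$. This contradicts (B) and proves the claim.

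Let the $H_j$ be the hyperplanes $\Lambda(v)^\perp$ with $v$ special, and let $U$ be a compact set disjoint from them. The map
$$
S^1\times\mathbb R^d\to\mathbb R^d,\qquad(\omega,h)\mapsto Q(\omega)h,
$$
is a submersion at every point of $S^1\times U$. Indeed, suppose $v\ne0$ is orthogonal to the range of its differential. Varying $h$ gives $Q(\omega)v=0$, so $v$ is special. Varying $\omega$ gives $h\cdot Q(\omega^\perp)v=0$. Together these say $h\perp\Lambda(v)$, which is excluded.

By the implicit function theorem and compactness, the preimage in $S^1\times U$ of any ball of radius $r$ has measure $\lesssim_U\min(1,r)^d$. In polar coordinates $z=s\omega$, the left side of (3.1) is therefore
$$
\lesssim_U\int_0^2\min(1,\rho/s)^d(s+\rho)^{d-2}s\,ds\lesssim\rho^d\int_0^2\frac{ds}{s+\rho}\lesssim\rho^d\log(2/\rho).\qquad∎
$$

## 6. Slabs, and the end of the proof

Let $c_\beta$ denote the centre of a cube $\beta$. For $\mathcal S\subset\mathcal P(\kappa)$, write $f_{\mathcal S}=\sum_{\beta\in\mathcal S}f_\beta$. In this section, constants are independent of $\kappa$ unless indicated.

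**Lemma 7.** *Let $\ell\ne0$ be a linear form on $\mathbb R^d$. If the numbers $\ell(c_\beta)$, $\beta\in\mathcal S$, lie in an interval of length $\kappa$, then*
$$
\|f_{\mathcal S}\|_p^p\lesssim_{\ell,\epsilon}\kappa^{-2ad-\epsilon}\sum_{\beta\in\mathcal S}\|f_\beta\|_p^p .
$$

*Proof.* By (B) and diagonalization, some form $P_\lambda=\lambda\cdot P$ is nondegenerate on a subspace $V\subset\ker\ell$ of dimension $d-2$. Choose a linear form $\ell'$ with $V=\ker\ell\cap\ker\ell'$. Split $\mathcal S$ into the $O(1/\kappa)$ groups
$$
\mathcal S_j=\{\beta\in\mathcal S:\lfloor\ell'(c_\beta)/\kappa\rfloor=j\}.
$$

Let $\Pi_j$ be the Fourier multiplier with symbol $\psi(\ell'(t)/\kappa-j)$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ on a large fixed interval. Then $\Pi_jf_{\mathcal S_j}=f_{\mathcal S_j}$. The map $(F_j)\mapsto\sum_j\Pi_jF_j$ has norm $O(1)$ from $\ell^2L^2$ to $L^2$, and norm $O(1/\kappa)$ from $\ell^\infty L^\infty$ to $L^\infty$. Since $p-2=4a$, interpolation gives
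$$
\|f_{\mathcal S}\|_p^p\lesssim\kappa^{-4a}\sum_j\|f_{\mathcal S_j}\|_p^p .
$$
It remains to show that $\|f_{\mathcal S_j}\|_p^p\lesssim_\epsilon\kappa^{-2a(d-2)-\epsilon}\sum_{\beta\in\mathcal S_j}\|f_\beta\|_p^p$. If $d=2$, each group has $O(1)$ cubes and this is clear.

Let $d\ge3$, so that $\lambda\neq0$. Write $t=t'+t''$, with $t'\in V$ and $t''$ in the $P_\lambda$-orthogonal complement of $V$. Then $P_\lambda(t)=P_\lambda(t')+P_\lambda(t'')$. The map $(\ell,\ell')$ is injective on this complement, so there is a vector $c$ with $t''=c+O(\kappa)$ on all cubes of $\mathcal S_j$. In particular, any $\kappa$-ball in $V$ contains $O(1)$ of the components $c_\beta'$, $\beta\in\mathcal S_j$. The map
$$
(t,\zeta)\mapsto\big(t',\ \lambda\cdot\zeta-P_\lambda(t'')+P_\lambda(t''-c)\big)
$$
is an affine surjection $\mathbb R^{d+n}\to V\times\mathbb R$. It sends $\Omega_\beta$ into the set of points $(t',P_\lambda(t')+O(\kappa^2))$ with $t'=c_\beta'+O(\kappa)$.

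After an affine change of frequency variables, this map is the projection onto the first $d-1$ coordinates. Freeze the spatial variables dual to the other coordinates. The resulting slices of $f_\beta$ have spectra in the projected sets.

In all our cases $n(d-2)\le d$, so $p\le2+4/(d-2)$. By the case $n=1$, proved in Section 4, Lemma 2 applies to the slices, with the form $P_\lambda|_V$. Integrating in the frozen variables gives the required bound. ∎

**Proof of Theorem 1 for $n=2,3$.** Write the hyperplanes of Lemma 6 as $H_j=\ker\ell_j$, normalized so that $|\ell_j(t)|\le\|t\|_\infty$. For $\beta\in\mathcal P(\kappa)$, put $s_j(\beta)=\lfloor\ell_j(c_\beta)/\kappa\rfloor$.

Call $\alpha,\beta\in\mathcal P(\kappa)$ *transverse* if $|s_j(\alpha)-s_j(\beta)|\ge3$ for all $j$. In that case $|\ell_j|\ge\kappa$ on $\beta-\alpha$ for all $j$, so $\beta-\alpha$ is good.

A *class* is a set of cubes obtained by prescribing the values of $s_j$ for all $j$ in some nonempty subset of $\{1,\dots,m\}$. Each cube lies in fewer than $2^m$ classes, and Lemma 7 applies to every class.

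Given $X$, choose $\alpha\in\mathcal P(\kappa)$ maximizing $|f_\alpha(X)|$. By inclusion–exclusion, the sum of $f_\beta$ over the cubes $\beta$ not transverse to $\alpha$ is a signed sum of at most $6^m$ functions $f_{\mathcal S}$, each $\mathcal S$ a class. For every other $\beta$, use $|f_\beta(X)|\le|f_\alpha(X)f_\beta(X)|^{1/2}$. Thus, pointwise,
$$
|f|\le6^m\max_{\mathcal S\text{ a class}}|f_{\mathcal S}|+\kappa^{-d}\max_{\alpha,\beta\text{ transverse}}|f_\alpha f_\beta|^{1/2},\tag{6.1}
$$
where an empty maximum is $0$.

Suppose $\sigma>0$, and let $\sigma'$ be given by Proposition 5. Raise (6.1) to the power $p$, replace the maxima by sums, and integrate. Lemma 7 with $\epsilon=\sigma'/2$ and Proposition 5 give
$$
\|f\|_p^p\le C\kappa^{-\sigma'/2}N(\kappa)+C_\kappa\,\delta^{-\sigma'}N(\delta)\qquad(\delta\le\kappa).
$$
By (2.2), the quantity $\widetilde D(\delta)=\delta^{\sigma'}D(\delta)$ therefore satisfies
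$$
\widetilde D(\delta)\le C\kappa^{\sigma'/2}\,\widetilde D(\delta/\kappa)+C_\kappa\qquad(\delta\le\kappa).
$$
Neither $C$ nor $\sigma'$ depends on $\kappa$, so we can fix $\kappa<1$ with $C\kappa^{\sigma'/2}\le1/2$. Then $\widetilde D$ is bounded, by induction on the scale. This contradicts $\sigma'<\sigma$. Hence $\sigma=0$, and Theorem 1 follows as shown in Section 2. ∎

## References

[BD1] J. Bourgain and C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015).

[BD2] J. Bourgain and C. Demeter, *Decouplings for curves and hypersurfaces with nonzero Gaussian curvature*, J. Anal. Math. 133 (2017).

[BD3] J. Bourgain and C. Demeter, *Decouplings for surfaces in $\mathbb R^4$*, J. Funct. Anal. 270 (2016).

[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).

[C] M. Christ, *Convolution, curvature, and combinatorics: a case study*, Int. Math. Res. Not. (1998).

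[DGS] C. Demeter, S. Guo and F. Shi, *Sharp decouplings for three dimensional manifolds in $\mathbb R^5$*, Rev. Mat. Iberoam. 35 (2019).

[DMV] S. Dendrinos, A. Mustata and M. Vitturi, *A restricted 2-plane transform related to Fourier restriction for surfaces of codimension 2*, arXiv:2209.15530.

[Dr] S. W. Drury, *$L^p$ estimates for the X-ray transform*, Illinois J. Math. 27 (1983).

[Du] J. Du, *Parabola decoupling inequalities with constant loss*, arXiv:2612.14426.

[DW] C. Demeter and S. Wu, *Restriction and decoupling estimates for the hyperbolic paraboloid in $\mathbb R^3$*, arXiv:2505.09037.

[DZ] J. Dou and M. Zhu, *Reversed Hardy–Littlewood–Sobolev inequality*, Int. Math. Res. Not. (2015).

[GLYZ] S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, *A short proof of $\ell^2$ decoupling for the moment curve*, arXiv:1912.09798.

[GOZZ] S. Guo, C. Oh, R. Zhang and P. Zorin-Kranich, *Decoupling inequalities for quadratic forms*, arXiv:2011.09451.

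[GZ] S. Guo and P. Zorin-Kranich, *Decoupling for certain quadratic surfaces of low co-dimensions*, arXiv:1902.03450.

[L] Z. K. Li, *An $l^2$ decoupling interpretation of efficient congruencing: the parabola*, arXiv:1805.10551.

[O1] C. Oh, *Decouplings for three-dimensional surfaces in $\mathbb R^6$*, arXiv:1609.02022.

[O2] C. Oh, *On decoupling and restriction estimates*, arXiv:2503.14276.

[W] T. Wolff, *An improved bound for Kakeya type maximal functions*, Rev. Mat. Iberoam. 11 (1995).
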